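# A short proof of the characterization of strong equivalence for ranked optimization problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faber, Truszczyński and Woltran characterized when two qualitative optimization problems have the same optimal outcomes under every addition of preference rules with ranks in a given interval. We give a short, self-contained proof. Both directions come from one formula describing the effect of adding a single rule. The proof also shows that inequivalence is always witnessed by at most two rules, and this bound is sharp. The characterizations for contexts that add hard constraints follow with little further work.

## 1. Definitions and the theorem

We use the framework of [2], whose preference rules come from [1].

Fix a finite or countably infinite set $\mathcal U$ of atoms. An *interpretation* is a subset of $\mathcal U$. A *rule* $r$ has the form
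$$\phi_1>\dots>\phi_m\ \overset{k}{\leftarrow}\ \psi ,$$
where $\phi_1,\dots,\phi_m,\psi$ are propositional formulas and the positive integer $k$ is its *rank*. The *degree* $v_I(r)$ is the least $h$ with $I\models\psi\wedge\phi_h$, or $1$ if there is no such $h$. The rule *favours* $I$ over $J$ if $v_I(r)<v_J(r)$. It *separates* $I$ and $J$ if $v_I(r)\ne v_J(r)$.

We write $[\phi]_k$ for the rule $\phi>\top\overset{k}{\leftarrow}\top$. It favours $I$ over $J$ exactly when $I\models\phi$ and $J\not\models\phi$.

A *problem* $P=(P^g,P^s)$ consists of a propositional theory $P^g$, the *generator*, and a finite set of rules $P^s$, the *selector*. Its *outcomes* are the classical models of $P^g$ or the answer sets of $P^g$, depending on the chosen semantics. The proof of Theorem 1 uses only that the outcomes do not depend on the selector.

We say that $I$ *beats* $J$ in $P$, written $I>^PJ$, if some rule of $P$ favours $I$ over $J$, no rule of $P$ of the same rank favours $J$ over $I$, and no rule of $P$ of smaller rank separates them. This relation is asymmetric. We also use the following notation.

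- $\pi(P)$ is the set of outcomes not beaten by any outcome.
- $d_P(I,J)$ is the least rank of a rule of $P$ separating $I$ and $J$, with $\min\emptyset=\infty$. This is $\mathit{diff}^P(I,J)$ in [2].
- $P_{<k}$ is $P$ with all rules of rank at least $k$ deleted.
- $P+R=(P^g,P^s\cup R)$ for a selector $R$, and $P+r=P+\{r\}$.

Throughout, fix an interval of ranks $[i,j]$, with $1\le i\le j\le\infty$ and $i$ finite. A rule or selector is *admissible* if all its ranks lie in $[i,j]$. Problems $P$ and $Q$ are *strongly sel-equivalent*, written $P\equiv^{s,[i,j]}Q$, if $\pi(P+R)=\pi(Q+R)$ for every admissible selector $R$.

Put $A_P=\pi(P_{<i})$. Note that $A_{P+R}=A_P$ for every admissible $R$.

**Theorem 1** (Faber, Truszczyński and Woltran [2, Theorem 2]). *$P\equiv^{s,[i,j]}Q$ if and only if:*

1. *$A_P=A_Q$;*
2. *$>^P$ and $>^Q$ coincide on $A_P$;*
3. *for all $I,J\in A_P$ with $d_P(I,J)>i$ or $d_Q(I,J)>i$, the values $d_P(I,J)$ and $d_Q(I,J)$ are equal or both exceed $j$.*

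## 2. Previous work and what is new

Theorem 1 is the central result of [2], whose journal version is [3]. The same authors study strong equivalence through abstract postulates in [4]. I know of no proof of Theorem 1 other than theirs. The comparison below and all theorem numbers refer to [2]; I have not been able to consult the full texts of [3] and [4].

The proof in [2] rests on four lemmas. Two of them analyse test selectors built from seven families of rules in total. Sufficiency is proved in three cases, with subcases. The necessity of condition 3 takes three further cases, each combining both test selectors. These selectors can have quadratically many rules in $|\mathcal U|$. They are infinite when $\mathcal U$ is, although selectors are defined to be finite.

This paper contributes the following.

- **A simpler proof of Theorem 1 (Section 3).** We add rules one at a time. Sufficiency becomes an induction, and the necessity of condition 3 is read off from the same formula. One rule replaces both test selectors, so all contexts are finite for every $\mathcal U$. No outside result is used.
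- **A sharp bound on witnesses (Section 4).** Two rules always suffice to witness inequivalence, and one does not.

Section 5 derives the other two characterization theorems of [2].

Three ingredients come from [2]: the idea of shielding one or two interpretations by rules $\phi>\top$ of rank $i$, the inclusion $\pi(P)\subseteq A_P$, and a composition lemma for unions of selectors, of which formula (F) below is a one-rule version. We prove what we need of them from the definitions.

## 3. Proof of Theorem 1

### Adding one rule

Fix $I$ and $J$. Let $x$ be the least rank of a rule of $P$ favouring $I$ over $J$, and let $y$ be the least rank of one favouring $J$ over $I$. By the definitions,
$$I>^PJ\iff x<y,\qquad d_P(I,J)=\min(x,y).$$
Passing to $P_{<k}$ replaces those of $x,y$ that are at least $k$ by $\infty$. Hence
$$I>^{P_{<k}}J\iff I>^PJ\ \text{ and }\ d_P(I,J)<k. \tag{T}$$
Adding a rule $r$ of rank $k$ changes nothing, or replaces $x$ by $\min(x,k)$, or replaces $y$ by $\min(y,k)$. Hence
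$$
I>^{P+r}J\iff
\begin{cases}
I>^PJ & \text{if $r$ does not separate $I$ and $J$},\\
I>^PJ\ \text{ or }\ d_P(I,J)>k & \text{if $r$ favours $I$},\\
I>^PJ\ \text{ and }\ d_P(I,J)<k & \text{if $r$ favours $J$}.
\end{cases}\tag{F}
$$

Call $P$ and $Q$ *matched on* a set $V$ of interpretations if $>^{P+R}$ and $>^{Q+R}$ coincide on $V$ for every admissible $R$.

**Lemma 2.** *$P$ and $Q$ are matched on $V$ if and only if, for all $I,J\in V$:*

- (a) $I>^PJ\iff I>^QJ$;
- (b) $d_P(I,J)>k\iff d_Q(I,J)>k$, *for every integer* $k\in[i,j]$;
- (c) $I>^{P_{<i}}J\iff I>^{Q_{<i}}J$.

*Proof.* ($\Leftarrow$) By induction on $|R|$, it suffices to show that (a)–(c) survive the addition of one admissible rule $r$ to both problems.

Condition (c) is unaffected. Condition (b) survives because $d_P(I,J)$ and $d_Q(I,J)$ are either both unchanged or both replaced by their minimum with the rank of $r$.

For (a), let $k$ be the rank of $r$. We check that each right-hand side of (F) has the same truth value for $P$ and $Q$. For the first two, this follows from (a) and (b). For the third, it follows from (c) and (T) if $k=i$, and from (a) and (b) at $k-1$ if $k>i$.

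($\Rightarrow$) Taking $R=\emptyset$ gives (a). Conditions (b) and (c) are trivial if $I=J$. Otherwise choose a literal $\ell$ true in $I$ and false in $J$, and let $\bar\ell$ be its complement.

Taking $R=\{[\bar\ell]_i\}$ gives (c), by the third line of (F) and by (T). Since (b) is symmetric in $I$ and $J$, to prove it we may assume $I\not>^PJ$, and hence $I\not>^QJ$. Taking $R=\{[\ell]_k\}$ then gives (b), by the second line of (F). ∎

Condition (b) restates the requirement in condition 3 of Theorem 1. To see this, put $p=d_P(I,J)$ and $q=d_Q(I,J)$. Both requirements hold if $p=q$, so assume by symmetry that $p<q$. Condition 3 fails exactly when $i<q$ and $p\le j$. This happens exactly when some integer $k\in[i,j]$ satisfies $p\le k<q$ (take $k=\max(i,p)$), that is, when (b) fails.

### From comparisons to optimal outcomes and back

**Lemma 3.**

- (i) *$\pi(P)$ is the set of members of $A_P$ not beaten in $P$ by a member of $A_P$.*
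- (ii) *Let $X$ be a finite set of atoms containing those of $P^s$. Let $\chi_I$ be the conjunction of the literals over $X$ that are true in $I$, and put $t=[\chi_I\vee\chi_J]_i$. If $J=I$ or $J$ is an outcome of $P$, then*
$$I\in\pi(P+t)\iff I\in A_P\ \text{ and }\ J\not>^PI .$$

*Proof.* (i) By (T), $\pi(P)\subseteq A_P$. Suppose an outcome $K$ beats some $I\in A_P$. Then (T) gives $d_P(K,I)\ge i$. So $K$ and $I$ have the same degrees on all rules of $P_{<i}$, and therefore $K\in A_P$.

(ii) By (i), $\pi(P+t)\subseteq A_{P+t}=A_P$. So we may assume $I\in A_P$, and then $J$ is an outcome.

If $J>^PI$, then $J>^{P+t}I$, because $t$ does not separate them. Thus $I\notin\pi(P+t)$.

Conversely, suppose an outcome $K$ beats $I$ in $P+t$. If $t$ favoured $I$ over $K$, then (F) and (T) would give $K>^{P_{<i}}I$, contradicting $I\in A_P$. So $K\models\chi_I\vee\chi_J$, and $K>^PI$ by (F). Now $K$ agrees on $X$ with $I$ or with $J$, and has the same degrees as that interpretation on all rules of $P$. Since $I\not>^PI$, it follows that $J>^PI$. ∎

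### Conclusion

Conditions 1–3 are together equivalent to the statement
$$A_P=A_Q,\ \text{ and $P$ and $Q$ are matched on this set.}\tag{$*$}$$
Indeed, assume condition 1 and apply Lemma 2 with $V=A_P$. Then (a) is condition 2 and (b) is condition 3. Condition (c) holds automatically, since both of its relations are empty on $A_P=A_Q$.

If $(*)$ holds, Lemma 3(i) applied to $P+R$ and $Q+R$ gives $\pi(P+R)=\pi(Q+R)$ for every admissible $R$.

Conversely, suppose $P\equiv^{s,[i,j]}Q$. Fix an admissible $R$, and let $X$ be the set of atoms of $P^s\cup Q^s\cup R$. For any $I$ and $J$, the rule $t=[\chi_I\vee\chi_J]_i$ is admissible, so
$$\pi(P+R+t)=\pi(Q+R+t).$$
Apply Lemma 3(ii) to $P+R$ and to $Q+R$. Taking $J=I$ gives $A_P=A_Q$. Taking $I,J$ in this common set gives $J>^{P+R}I\iff J>^{Q+R}I$. So $(*)$ holds, and Theorem 1 is proved. ∎

## 4. Two rules suffice

**Theorem 4.** *If $P\not\equiv^{s,[i,j]}Q$, then $\pi(P+R)\ne\pi(Q+R)$ for a selector*
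$$R=\{[\phi]_i\}\qquad\text{or}\qquad R=\{[\phi]_i,[\ell]_k\}.$$
*Here $k\in[i,j]$, $\ell$ is a literal, and $\phi$ is a disjunction of two conjunctions of at most $n+1$ literals each, where $n$ is the number of atoms in $P^s\cup Q^s$.*

*If $i<j$ and $|\mathcal U|\ge2$, there are inequivalent problems that no admissible selector with at most one rule distinguishes.*

*Proof.* Suppose no selector of the stated form distinguishes $P$ and $Q$. Run the last paragraph of Section 3 only for $R=\emptyset$ and for admissible $R=\{[\ell]_k\}$. It shows that $A_P=A_Q$, and that $>^{P+R}$ and $>^{Q+R}$ coincide on this set for those $R$. These are the only selectors used in direction ($\Rightarrow$) of Lemma 2. So conditions 1–3 hold, and $P\equiv^{s,[i,j]}Q$.

For the lower bound, give both problems the generator
$$\{a\vee\neg a,\ b\vee\neg b,\ \neg(a\wedge b)\}\cup\{\neg c: c\in\mathcal U\setminus\{a,b\}\}.$$
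Under either semantics its outcomes are $\{a\}$, $\{b\}$ and $\emptyset$. Put
$$P^s=\{[a]_i\},\qquad Q^s=\{[a]_i,\ [b]_{i+1},\ [\neg b]_{i+1}\}.$$
Then $A_P=A_Q$ consists of all three outcomes. In both problems, $\{a\}$ beats the other two and is first separated from them at rank $i$, while neither of $\{b\}$ and $\emptyset$ beats the other. However,
$$d_P(\{b\},\emptyset)=\infty,\qquad d_Q(\{b\},\emptyset)=i+1.$$

By Theorem 1, the problems are inequivalent for $[i,j]$ but equivalent for $[i,i]$. So neither the empty selector nor a rule of rank $i$ distinguishes them. A rule of larger rank leaves $\{a\}$ as the only optimal outcome of both. ∎

## 5. Contexts that also extend the generator

As in [2], theories may be infinite. Write $\mu(T)$ for the set of outcomes of a theory $T$, and $\mathrm{Mod}(T)$ for its set of classical models.

Recall that $K$ is an *answer set* of $T$ if $\langle K,K\rangle$ satisfies $T$ in the logic of here-and-there (HT), and no $\langle H,K\rangle$ with $H\subsetneq K$ does. We use three standard facts that follow directly from the definition of HT satisfaction (see [2] or [5]). Here $H\subseteq K$, $\ell$ is a literal and $a$ is an atom.

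- $\langle K,K\rangle$ satisfies $\phi$ if and only if $K\models\phi$.
- $\langle H,K\rangle$ satisfies $\neg\ell$ if and only if $K\not\models\ell$.
- $\langle H,K\rangle$ satisfies $a\vee\neg a$ if and only if $a\in H$ or $a\notin K$.

Theories $T_1,T_2$ are *strongly equivalent* if $\mu(T_1\cup T)=\mu(T_2\cup T)$ for every theory $T$. Classically, this means that they have the same models. For answer sets, it means that they have the same HT models, by the theorem of Lifschitz, Pearce and Valverde [5]. The proof below uses only the definition.

Write $P\cup(T,R)=(P^g\cup T,\ P^s\cup R)$ and $M=\mathrm{Mod}(P^g)$.

**Theorem 5** ([2, Theorems 9 and 11]). *Under either semantics:*

- (A) *$\pi(P\cup(T,\emptyset))=\pi(Q\cup(T,\emptyset))$ for all $T$ if and only if $P^g$ and $Q^g$ are strongly equivalent and $>^P$, $>^Q$ coincide on $M$.*
- (B) *$\pi(P\cup(T,R))=\pi(Q\cup(T,R))$ for all $T$ and all admissible $R$ if and only if the two conditions in (A) hold, condition 3 of Theorem 1 holds with $M$ in place of $A_P$, and $>^{P_{<i}}$, $>^{Q_{<i}}$ coincide on $M$.*

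*Proof.* Let $N_I=\{\neg\ell:\ell\text{ is a literal false in }I\}$, and let $G_{I,J}$ be the set of all formulas true in both $I$ and $J$. Under either semantics, every theory $T$ satisfies
$$\mu(T\cup N_I)=\mu(T)\cap\{I\},\qquad \mu(T\cup G_{I,J})=\mathrm{Mod}(T)\cap\{I,J\}.$$

The first identity holds because $\langle H,K\rangle$ satisfies $N_I$ exactly when $K=I$. For the second, any $K\notin\{I,J\}$ falsifies a literal true in $I$ and a literal true in $J$, and hence their disjunction. So $\mathrm{Mod}(G_{I,J})=\{I,J\}$. Moreover, $G_{I,J}$ contains every $a\vee\neg a$, so the answer sets of $T\cup G_{I,J}$ are exactly its classical models. The second identity with $J=I$ also shows that strongly equivalent theories have the same classical models.

Let $R$ range over $\{\emptyset\}$ in case (A), and over all admissible selectors in case (B). By Lemma 2, the stated conditions say in both cases that the generators are strongly equivalent, and that $>^{P+R}$ and $>^{Q+R}$ coincide on $M$ for every such $R$.

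These conditions are sufficient. They ensure that $P\cup(T,R)$ and $Q\cup(T,R)$ have the same outcomes, all lying in $M$, and compare them in the same way.

They are also necessary. By the first identity,
$$I\in\mu(P^g\cup T)\iff I\in\pi\bigl(P\cup(T\cup N_I,\emptyset)\bigr),$$
and likewise for $Q$. So the generators are strongly equivalent, and $\mathrm{Mod}(Q^g)=M$. By the second identity, for $I,J\in M$,
$$J>^{P+R}I\iff I\notin\pi\bigl(P\cup(G_{I,J},R)\bigr),$$
and likewise for $Q$. So $>^{P+R}$ and $>^{Q+R}$ coincide on $M$. ∎
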